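\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,framed,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{algo}{Algorithm}
\newtheorem{construction}{Construction}

\newcommand{\DNR}{\textnormal{\textsc{1-DNR}}}
\newcommand{\PWP}{\textnormal{\textsc{PWP}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\problembox}[2]{\begin{center}\begin{minipage}{0.88\textwidth}
\textsc{#1}\\[4pt]\begin{tabularx}{\textwidth}{@{}lX@{}}#2\end{tabularx}
\end{minipage}\end{center}}

\title{\bf Tight Approximability of Single-Source\\ Electrical Distribution Network Reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

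\begin{document}
\maketitle

\begin{abstract}
A power distribution grid is run as a spanning tree of the available lines, and the choice of this tree determines how much energy is lost as heat. For a grid with a single source, minimizing this loss is the problem \DNR. The best known approximation ratios are $\bigO(\sqrt n)$ for uniform resistances, due to Wallisch, Benigni, Hartmann, and Kellerhals, and $\bigO(n)$ in general. The strongest known lower bound is APX-hardness.

We determine the optimal exponent. For uniform resistances, we give a deterministic $\bigO(n^{1/3})$-approximation algorithm and prove that ratio $n^{1/3-\eps}$ is NP-hard for every $\eps>0$, even on planar graphs. We also give matching bounds for non-uniform resistances: the exponent is $(1+\alpha)/3$ for resistances in $[1,n^\alpha]$ with $0\le\alpha\le2$, it is $1/2$ for resistances in $\{0,1\}$, and it is $1$ for arbitrary resistances. Under the Exponential Time Hypothesis, all these ratios are optimal up to polylogarithmic factors.
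\end{abstract}

\section{Introduction}

A line of resistance $r$ that carries a current $f$ dissipates power $rf^2$. The operator of a distribution grid therefore wants to spread the current over many lines. At the same time, the lines in service have to form a tree, so two currents that meet once share the rest of their way to the source. The following problem models this conflict for a grid fed by one substation.

\problembox{Single-Source Distribution Network Reconfiguration (1-DNR)}{
\textbf{Input:} & A connected graph $G=(V,E)$ on $n$ vertices, a root $t\in V$, demands $d\colon V\setminus\{t\}\to\mathbb Q_{\ge0}$, and resistances $r\colon E\to\mathbb Q_{\ge0}$.\\
\textbf{Solution:} & A spanning tree $T$ of $G$, rooted at $t$.\\
\textbf{Objective:} & Minimize the loss $L(T)=\sum_{v\ne t} r(e_v)\,F_T(v)^2$.}

Here, $e_v$ is the edge from $v$ to its parent, and the \emph{load} $F_T(v)$ is the total demand in the subtree of $v$.

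Gupta et al.~\cite{gupta} showed that a shortest-path tree is an $\bigO(n)$-approximation. For uniform resistances, Wallisch et al.~\cite{wallisch} recently gave a randomized $\bigO(\sqrt n)$-approximation. They also proved APX-hardness for resistances in $\{0,1\}$. For uniform resistances, not even a PTAS had been ruled out. We close these gaps up to a factor of $n^\eps$.

\subsection{Our contributions}

Table~\ref{tab:overview} summarizes the results. All algorithms are deterministic and run in polynomial time.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Resistances & Earlier ratio & New ratio & NP-hard (Thm.~\ref{thm:hard})\\
\midrule
uniform & $\bigO(\sqrt n)$ \cite{wallisch} & $\bigO(n^{1/3})$ (Thm.~\ref{thm:uniform}) & $n^{1/3-\eps}$\\
in $[1,n^\alpha]$, $\alpha\le 2$ & $\bigO(\min\{n,n^{1/2+\alpha}\})$ \cite{gupta,wallisch} & $\bigO(n^{(1+\alpha)/3})$ (Thm.~\ref{thm:nonuniform}) & $n^{(1+\alpha)/3-\eps}$\\
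in $\{0,1\}$ & $\bigO(n)$ \cite{gupta,wallisch} & $\bigO(\sqrt n)$ (Thm.~\ref{thm:nonuniform}) & $n^{1/2-\eps}$\\
arbitrary & $\bigO(n)$ \cite{gupta,wallisch} & --- & $n^{1-\eps}$\\
\bottomrule
\end{tabular}
\caption{Approximability of \DNR. The lower bounds hold on planar graphs with polynomially bounded integer demands.}
\label{tab:overview}
\end{table}

First, we give an $\bigO(n^{1/3})$-approximation for uniform resistances and extend it to non-uniform ones (Section~\ref{sec:alg}). The algorithm uses a linear relaxation in which flow keeps paying for a high load once it has experienced one. From its solution we extract a subtree with $\bigO(n^{1/3})$ vertices outside of which all loads are small. A new rounding lemma for quadratic costs then produces a spanning tree without losing a logarithmic factor.

Second, we prove matching lower bounds (Section~\ref{sec:hard}). In the hard instances, one large demand travels through a chain of gadgets. Avoiding the small demands of a gadget is NP-hard, and a tree that fails to avoid them accumulates load along the chain. In particular, the shortest-path tree is essentially optimal for arbitrary resistances, and the hardness factor $n^{1-\eps}$, which was known for many sources~\cite{wallisch}, already occurs with one.

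\subsection{Related work}

\paragraph*{Network reconfiguration.}
The problem goes back to Merlin and Back~\cite{merlin}. Khodabakhsh et al.~\cite{khodabakhsh} proved strong NP-hardness for unit demands and resistances. Gupta et al.~\cite{gupta} and Ito et al.~\cite{ito} obtained better ratios on grids, and the latter showed that grids remain NP-hard. The work closest to ours is that of Wallisch et al.~\cite{wallisch}, from which we take the view of \DNR{} as a confluent flow problem with costs on the vertices. With binary resistances, they also prove lower bounds of $\Omega(\log^2 n)$ for two sources and $n^{1-\eps}$ for many sources. By Theorem~\ref{thm:nonuniform}, the latter bound does not extend to one source with binary resistances unless $\mathrm P=\mathrm{NP}$.

\paragraph*{Confluent flows.}
Chen, Rajaraman, and Sundaram~\cite{meet} introduced the problem of minimizing the maximum load of a confluent flow. Chen et al.~\cite{chen} gave a logarithmic approximation, and our Lemma~\ref{lem:sinks} reuses their contraction and cycle-canceling operations. Copies of a graph indexed by capacity classes appear in work on capacitated confluent flows~\cite{svw,golin}. Shepherd and Vetta~\cite{sv}, building on Guruswami et al.~\cite{guruswami}, obtain polynomial hardness for capacitated confluent flows by replicating a disjoint-paths gadget. Our reduction follows this general plan, with a different gadget and a different arrangement of the copies.

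\subsection{An Engineer's Perspective}

We use the idealized model of~\cite{gupta,wallisch}: voltages are fixed, losses do not feed back into the currents, and any line can be switched. Our results concern its worst case. The constants in the algorithm are large, and we have not tried to reduce them. The hard instances rely on demands of very different sizes, so they leave room for better guarantees in grids whose consumers are all alike.

\section{Preliminaries}

Reversing all currents does not change the loss. We therefore regard $t$ as a \emph{sink} and $d(v)$ as a \emph{supply} that has to be sent to $t$. Sums over vertices always exclude $t$. We write $\OPT$ for the minimum loss, $\delta(v)$ for the number of edges on a shortest path from $v$ to $t$ in $G$, and $z^+=\max\{z,0\}$.

A \emph{network} is a directed graph with nonnegative supplies and a sink $t$ that has no outgoing arc and is reachable from every vertex. A \emph{flow} assigns nonnegative values to the arcs such that the outflow of each $v\neq t$ equals its inflow plus $d(v)$. This outflow is the \emph{load} of $v$. An \emph{in-tree} selects one outgoing arc for each $v\ne t$ without forming a cycle. It carries a unique flow, which is called \emph{confluent}. A tree that contains $t$ and all vertices with positive supply can be extended to the remaining vertices without changing any load, so we may ignore vertices that carry no flow.

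Suppose that $r(e)\in\{0,1\}$ for all $e$ and that $\OPT>0$. After clearing denominators, we have $1\le\OPT\le n(\sum_v d(v))^2$. Dividing the supplies by one of polynomially many powers of two thus achieves
\begin{equation}\label{eq:scale}
1/4\le\OPT\le1 .
\end{equation}
Our algorithms try all these powers, skip those for which a step fails, and return the best tree found. In the analysis we may hence assume~\eqref{eq:scale}.

\section{Approximation Algorithms}\label{sec:alg}

\subsection{An Approximation Algorithm for Uniform Resistances}

\begin{theorem}\label{thm:uniform}
\DNR{} with uniform resistances has a deterministic polynomial-time $\bigO(n^{1/3})$-approximation algorithm.
\end{theorem}

For later use, we prove slightly more. Let $r\equiv1$, and suppose that we know a number $\nu\ge1$ such that some optimal tree has at most $\nu$ edges with nonzero flow. We achieve ratio $\bigO(\nu^{1/3})$, and the theorem is the case $\nu=n$. Increasing $\nu$ by a factor of at most $64$, we assume that $\tau=\nu^{-1/6}$ is a power of two. By~\eqref{eq:scale}, it suffices to find a tree of loss $\bigO(\tau^{-2})$.

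The algorithm ends with the following rounding step, whose proof we postpone to Section~\ref{sub:rounding}.

\begin{lemma}\label{lem:rounding}
Consider a network with vertex weights $w(v)\in\{0,1\}$, a flow with loads $x$, a number $\theta>0$, and a vertex set $H\ni t$. Suppose that
\begin{itemize}
\item each vertex of $H\setminus\{t\}$ has exactly one outgoing arc, and this arc ends in $H$, and
\item $x(v)\le\theta$ for all $v\notin H$.
\end{itemize}
Then one can compute in polynomial time an in-tree whose loads $F$ satisfy
\[
\sum_v w(v)F(v)^2\le 8\sum_v w(v)x(v)^2+2560\,\theta\sum_v w(v)x(v).
\]
\end{lemma}

The relaxation of~\cite{wallisch} minimizes the sum of squared loads over all splittable flows. Its value cannot certify a ratio below $\Omega(\sqrt n)$: if one unit of supply is joined to $t$ by $k$ disjoint paths with $k$ edges each, then the relaxation has value at most $2$, while every tree has loss $k$. What it misses is that the loads in a tree never decrease toward the root. We build this property into the relaxation.

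The \emph{levels} are the numbers $\tau^3,2\tau^3,4\tau^3,\dots,1$. A \emph{route} consists of a path $v_1,\dots,v_k,t$ in $G$, levels $c_1\le\dots\le c_k$, and a \emph{value} $\phi>0$. For each $i$, the route makes a \emph{visit} to $v_i$ at level $c_i$. This visit has value $\phi$ and \emph{cost} $\phi c_i$.

\begin{lemma}\label{lem:routes}
One can compute in polynomial time a family of routes such that
\begin{enumerate}
\item[(R1)] the routes starting at $v$ have total value $d(v)$, for each $v\ne t$,
\item[(R2)] the visits to $v$ at level $c$ have total value at most $c$, for all $v$ and $c$, and
\item[(R3)] the total cost of all visits is at most $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a directed graph on $t$ and the pairs $(v,c)$, where $v\ne t$ and $c$ is a level. There is an arc from $(u,c)$ to $(v,c')$ if $\{u,v\}\in E$ and $c\le c'$, and an arc from $(u,c)$ to $t$ if $\{u,t\}\in E$. The copy $(v,c)$ has capacity $c$ and costs $c$ per unit of load. The supply of $v$ may be divided freely among its copies. We compute a minimum-cost flow.

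Let $F^*$ be the loads of an optimal tree with at most $\nu$ loaded edges. By~\eqref{eq:scale} and Cauchy--Schwarz, $F^*(v)\le1$ and $\sum_vF^*(v)\le\sqrt\nu=\tau^{-3}$. Represent each $v$ by its copy at the smallest level $c\ge F^*(v)$. These levels do not decrease toward $t$, so the tree yields a feasible flow. Its cost is at most $\sum_vF^*(v)\,(2F^*(v)+\tau^3)\le3$.

Now decompose the minimum-cost flow into paths. If a path contains two copies of the same vertex, delete the first one together with everything between the two. This preserves (R1)--(R3) and the order of the levels. Repeating it turns every path into a route.
\end{proof}

Next, we find a small set that absorbs all large loads. Given $H\ni t$, call a visit \emph{exposed} if it occurs strictly before the first vertex of $H$ on its route.

\begin{lemma}\label{lem:core}
One can compute in polynomial time a set $H\ni t$ such that
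\begin{enumerate}
\item[(H1)] $|H\setminus\{t\}|\le5\tau^{-2}$,
\item[(H2)] each $v\in H$ has distance at most $2\delta(v)$ from $t$ in $G[H]$, and
\item[(H3)] the exposed visits to any one vertex have total value at most $3\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a visit \emph{heavy} if its level is at least $2\tau$. By (R3), the heavy visits have total value at most $3/(2\tau)$. Start with $H=\{t\}$. While the exposed heavy visits to some vertex $v$ have total value at least $\tau$, add a shortest path from $v$ to $H$ to the set $H$.

Suppose that such a step adds $\ell$ vertices. Every route with an exposed heavy visit to $v$ makes at least $\ell$ exposed visits from $v$ onward. All of them are heavy, and none of them is exposed after the step. The total value of the exposed heavy visits therefore drops by at least $\tau\ell$. So the process ends with a connected set of $m+1$ vertices, where $m\le3/(2\tau^2)$. By (R2), the visits to a vertex that are not heavy have total value less than $2\tau$. Hence (H3) holds, and it continues to hold if we enlarge $H$.

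To obtain (H2), we use the shallow-light tree construction of Khuller, Raghavachari, and Young~\cite{kry}. Let $t=v_0,v_1,\dots,v_{2m}$ be a closed walk around a spanning tree of $G[H]$. Mark the index $0$. For $i=1,\dots,2m$, let $j$ be the last index marked so far, and mark $i$ if $\delta(v_j)+(i-j)>2\delta(v_i)$. For each marked $i$, add a shortest path from $v_i$ to $t$ to $H$.

Every vertex $v$ on an added path now has distance $\delta(v)$ from $t$ in $G[H]$. For unmarked $i$, the distance of $v_i$ is at most $\delta(v_j)+(i-j)\le2\delta(v_i)$. This proves (H2). Let $D$ be the sum of $\delta(v_i)$ over the marked indices. Adding up their defining inequalities gives $2D\le D+2m$. Thus $|H\setminus\{t\}|\le m+D\le3m\le5\tau^{-2}$.
\end{proof}

Let $T_H$ be a breadth-first search tree of $G[H]$ rooted at $t$. Define a network on $V$ in which each vertex outside $H$ has arcs to all its neighbors and each vertex of $H\setminus\{t\}$ has one arc, to its parent in $T_H$. Send the value of every route along that route until it first reaches $H$, and from there along $T_H$. By (R1), this is a flow. Let $x$ denote its loads.

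\begin{lemma}\label{lem:flow}
We have $x(v)\le3\tau$ for $v\notin H$. Moreover, $\sum_vx(v)\le6\tau^{-3}$ and $\sum_vx(v)^2\le138\tau^{-2}$.
\end{lemma}

\begin{proof}
The first claim is (H3). By (H2), following $T_H$ at most doubles the length of a route. Since every level is at least $\tau^3$, the visits have total value at most $3\tau^{-3}$ by (R3). This gives the second claim. The first two claims imply $\sum_{v\notin H}x(v)^2\le18\tau^{-2}$.

For $v\in H\setminus\{t\}$, let $b(v,c)$ be the total value of the routes that first reach $H$ at $v$ and do so at level $c$. Let $b(v)=\sum_cb(v,c)$. By (R2),
\[
b(v)^2\le2\sum_cb(v,c)\sum_{c'\le c}b(v,c')\le4\sum_cc\,b(v,c).
\]
A route counted in $b(v,c)$ originally makes at least $\delta(v)$ visits from $v$ onward, all at level $c$ or higher. So (R3) yields
\[
\sum_{v\in H}\delta(v)\,b(v)^2\le4\sum_{v\in H}\sum_c\delta(v)\,c\,b(v,c)\le12 .
\]
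We finish as in the analysis of shortest-path trees~\cite{gupta}. For $u\in H\setminus\{t\}$, the load $x(u)$ is the sum of $b(v)$ over the subtree of $u$ in $T_H$. By (H1), this sum has at most $5\tau^{-2}$ terms. By (H2), each $v$ occurs in at most $2\delta(v)$ of these sums. Cauchy--Schwarz now gives
\[
\sum_{u\in H}x(u)^2\le5\tau^{-2}\sum_{v\in H}2\delta(v)\,b(v)^2\le120\tau^{-2}.\qedhere
\]
\end{proof}

\begin{framed}
\begin{algo}[Summary]\label{alg:main}
\emph{Input:} An instance with $r\equiv1$, scaled as in~\eqref{eq:scale}, and the bound $\nu$.
\begin{enumerate}
\item Compute the routes of Lemma~\ref{lem:routes}.
\item Compute the set $H$ of Lemma~\ref{lem:core}, and redirect the routes along $T_H$.
\item Round the resulting flow by Lemma~\ref{lem:rounding} with $w\equiv1$ and $\theta=3\tau$, and return the tree.
\end{enumerate}
\end{algo}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
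The in-tree computed by Algorithm~\ref{alg:main} is a spanning tree of $G$. By Lemmas~\ref{lem:rounding} and~\ref{lem:flow}, its loss is at most
\[
8\cdot138\tau^{-2}+2560\cdot3\tau\cdot6\tau^{-3}=\bigO(\tau^{-2})=\bigO(\nu^{1/3})\cdot\OPT.\qedhere
\]
\end{proof}

\subsection{Approximation Algorithms for Non-Uniform Resistances}

\begin{theorem}\label{thm:nonuniform}
\DNR{} has deterministic polynomial-time approximation algorithms with ratio
\begin{enumerate}
\item[(a)] $\bigO(\min\{n,(nR)^{1/3}\})$ if all resistances lie in $[1,R]$, and
\item[(b)] $\bigO(\sqrt n)$ if all resistances lie in $\{0,1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $R\ge n^2$, use the $\bigO(n)$-approximation of~\cite{gupta}. Otherwise, round the resistances up to integers, which changes each loss by a factor of at most two. Replace every edge $e$ by a path of $r(e)$ unit-resistance edges whose inner vertices have no supply. In a spanning tree of the new graph, the fully contained paths form a spanning tree of $G$, and the other paths carry no flow. Conversely, every spanning tree of $G$ arises in this way. The two instances are therefore equivalent, and we can run Algorithm~\ref{alg:main} with $\nu=n\lceil R\rceil$.

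(b) Let $Z$ be the set of vertices joined to $t$ by a path of resistance zero, and contract $Z$ into $t$. A tree of the contracted graph extends to $G$ at no cost. Conversely, keeping only the parent edges of the vertices outside $Z$ turns a tree of $G$ into a tree of the contracted graph without increasing a load. So we may assume that all edges at $t$ have resistance one. If no supply is left, any tree is optimal. Otherwise, assume~\eqref{eq:scale}. Then every load of an optimal tree is at most $1$, because it is at most the flow on some edge at $t$.

Replace each edge by two opposite arcs, omitting those that leave $t$. Subdivide each arc of resistance one by a new vertex of weight one, and give the original vertices weight zero. An in-tree of this network yields a spanning tree of loss $\sum_vw(v)F(v)^2$. By Cauchy--Schwarz, an optimal tree yields a flow with $x\le1$ and $\sum_vw(v)x(v)\le\sqrt n$. We find a flow with these two properties by linear programming. Lemma~\ref{lem:rounding} with $H=\{t\}$ and $\theta=1$ turns it into a tree of loss $\bigO(\sqrt n)$.
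\end{proof}

\subsection{Rounding to a Confluent Flow}\label{sub:rounding}

We prove Lemma~\ref{lem:rounding} in three steps. We first round a flow with several sinks while controlling the error at the sinks. We then use this to attach a set of vertices to an existing tree. Finally, we grow the tree outward from $H$ in stages.

In the first step, rules~1 and~2 and the argument that finds the sink $s$ are due to Chen et al.~\cite{chen}. We replace their rule for shifting flow between sinks by an unbiased shift, as in dependent rounding~\cite{gandhi}.

\begin{lemma}\label{lem:sinks}
Consider an acyclic directed graph with $k$ sinks in which all other vertices have nonnegative supplies and at least one outgoing arc. Suppose that a flow sends the supplies to the sinks, that sink $s$ receives $b_s$, and that every non-sink has load at most $\sigma$. Let $Q$ be a positive semidefinite quadratic form on $\mathbb R^k$ with $Q(e_s-e_{s'})\le\kappa$ for all unit vectors $e_s,e_{s'}$. Then one can select in polynomial time one outgoing arc per non-sink such that the amounts $B_s$ received along the selected arcs satisfy
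\[
Q(B-b)\le\kappa\sigma^2(k-1).
\]
\end{lemma}

\begin{proof}
We modify the flow and contract vertices into sinks, never increasing the load of a non-sink. Let $B_s$ be the current inflow of $s$ plus the supply contracted into it, so that initially $B=b$. Throughout, we merge parallel arcs, remembering one of them, and delete arcs without flow. A non-sink that is left without outgoing arcs has no supply and no incoming arcs. It selects any of its original arcs and is removed.

Let the \emph{auxiliary graph} consist of the current arcs and the reverses of the arcs that enter sinks. While a non-sink remains, apply the first applicable rule.

\emph{Rule 1.} If a non-sink has only one outgoing arc and this arc enters a sink, select the arc and contract it. This does not change $B$.

\emph{Rule 2.} If the auxiliary graph has a simple directed cycle of length at least three, decrease the flow on the arcs that it traverses forward and increase the flow on those that it traverses in reverse. Use the same amount on all these arcs, chosen so that some arc drops to zero. A sink on the cycle gains as much as it loses. A non-sink on the cycle either loses equal amounts of inflow and outflow or moves outflow from one arc to another. So we still have a flow, $B$ is unchanged, and no load increases.

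\emph{Rule 3.} Otherwise, we claim that some sink $s$ has a single in-neighbor $v$, and that $v$ also has an arc to a sink $s'\ne s$. Ignore isolated sinks. Then every vertex has an outgoing auxiliary arc, so there is a strong component $C$ with at least two vertices that no auxiliary arc leaves. Since rule~2 does not apply, every arc of $C$ lies on a cycle of length two, which joins a sink and a non-sink. For the same reason, the undirected graph underlying $C$ is a tree. Since rule~1 does not apply, each non-sink has degree at least two in this tree. Any leaf is therefore a sink $s$ as claimed.

Let $a$ and $a'$ be the flows on $(v,s)$ and $(v,s')$, so $a+a'\le\sigma$. There are two options:
\begin{itemize}
\item[(A)] Move $a$ units from $(v,s)$ to $(v,s')$, and declare $s$ \emph{closed}.
\item[(B)] Move $a'$ units from $(v,s')$ to $(v,s)$.
\end{itemize}
Take the option that gives the smaller value of
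\[
\Phi=Q(B-b)+\kappa\sigma^2\cdot(\text{number of sinks that are not closed}).
\]
This does not increase $\Phi$. To see this, imagine taking (A) with probability $a'/(a+a')$ and (B) otherwise. The expected change of $B$ is zero, so the expected change of $\Phi$ is
\[
aa'\,Q(e_s-e_{s'})-\kappa\sigma^2\frac{a'}{a+a'}\le\frac{\kappa a'}{a+a'}\bigl(a(a+a')-\sigma^2\bigr)\le0 .
\]

A closed sink never has an incoming arc again. In particular, the sink $s'$ in option (A) is not closed, so at least one sink is never closed. Initially $\Phi=\kappa\sigma^2k$, and the bound follows. Each rule removes an arc, and flow values are only added and subtracted, so the running time is polynomial.
\end{proof}

An existing tree may have many entry points that receive little flow each. To keep $k$ small, we group them into slots, following Shmoys and Tardos~\cite{st}.

\begin{lemma}\label{lem:extend}
Consider a flow in an acyclic network and disjoint vertex sets $U\ni t$ and $S$. Suppose that each vertex of $U\setminus\{t\}$ has exactly one outgoing arc, which ends in $U$. Suppose further that all arcs out of vertices of $S$ end in $S\cup U$, and that the loads in $S$ are positive and at most $\sigma$. Let $W$ be the total flow from $S$ to $U$. Let $\omega\ge0$ be vertex weights such that every path starting in $S$ has weight at most $\Lambda$.

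Then one can select in polynomial time one outgoing arc per vertex of $S$ such that rerouting the flow through $S$ along these arcs changes the loads by amounts $\Delta(u)$ with
\[
\sum_u\omega(u)\bigl(\Delta(u)^+\bigr)^2\le15\Lambda\sigma W .
\]
\end{lemma}

\begin{proof}
Assume $S\neq\emptyset$, and let $k=\lceil W/\sigma\rceil$, so that $1\le k\le|S|$. Sort the arcs from $S$ to $U$ by the position of their heads in a depth-first preorder of the tree on $U$. Cut this list into $k$ consecutive \emph{slots} that carry flow $W/k$ each, splitting arcs into parallel copies where needed. Create one sink per slot and redirect the arcs of the slot to it. Treat the flow that enters $S$ from outside as additional supply. This gives an instance of Lemma~\ref{lem:sinks} whose non-sinks are the vertices of $S$.

For $u\in U\setminus\{t\}$, let $I_u$ be the set of slots all of whose arcs end in the subtree of $u$. The arcs ending in this subtree are consecutive in the list, so at most two further slots contain such an arc. For $u\notin U$, let $I_u=\emptyset$. Define
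\[
Q(z)=\sum_u\omega(u)\Bigl(\sum_{s\in I_u}z_s\Bigr)^2+\Lambda\sum_sz_s^2 .
\]
For a fixed slot $s$, the vertices $u$ with $s\in I_u$ lie on one path starting in $S$. Hence $Q(e_s-e_{s'})\le4\Lambda$. Apply Lemma~\ref{lem:sinks}, and let $z_s=B_s-W/k$. Then $\sum_sz_s=0$ and
\[
Q(z)\le4\Lambda\sigma^2(k-1)\le4\Lambda\sigma W .
\]

Let $B_s(u)$ be the part of $B_s$ whose new path through $S\cup U$ contains $u$. For $u\in U\setminus\{t\}$, the flow coming from $S$ contributed at least $|I_u|W/k$ to the old load of $u$. It contributes $\sum_{s\in I_u}B_s$ and at most two further terms $B_s(u)$ to the new load. For $u\in S$, the new load is a single term $B_s(u)$. No other load changes. So in every case
\[
\bigl(\Delta(u)^+\bigr)^2\le3\Bigl(\sum_{s\in I_u}z_s\Bigr)^2+3\sum_sB_s(u)^2 .
\]
Since the flow counted in $B_s$ uses paths of weight at most $\Lambda$, we have
\[
\sum_u\omega(u)B_s(u)^2\le B_s\sum_u\omega(u)B_s(u)\le\Lambda B_s^2 .
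\]
Finally, $\sum_sB_s^2=\sum_sz_s^2+W^2/k\le\sum_sz_s^2+\sigma W$. Altogether,
\[
\sum_u\omega(u)\bigl(\Delta(u)^+\bigr)^2\le3Q(z)+3\Lambda\sigma W\le15\Lambda\sigma W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
We begin by making all flow paths short. Among the flows with loads $y\le2x$, compute one that minimizes $\sum_vw(v)y(v)$, and cancel its directed cycles. The dual linear program is
\begin{align*}
\text{maximize}\quad&\sum_vd(v)\pi(v)-2\sum_vx(v)\mu(v)\\
\text{subject to}\quad&\pi(u)-\pi(v)\le w(u)+\mu(u)\quad\text{for all arcs }(u,v),\qquad\pi(t)=0,\quad\mu\ge0 .
\end{align*}
Let $(\pi,\mu)$ be optimal. Its value is nonnegative by strong duality, so $\sum x\mu\le\frac12\sum d\pi$. Summing the constraints, weighted by the given flow, yields $\sum d\pi\le\sum wx+\sum x\mu$. Hence $\sum d\pi\le2\sum wx$.

Discard all arcs, and all vertices other than $t$, that the new flow does not use. Let the \emph{height} $h(v)$ be the maximum $w$-weight of a remaining path from $v$ to $t$, counting $v$ but not $t$. The dual constraints of the remaining arcs are tight by complementary slackness. Thus $h\le\pi$, and
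\begin{equation}\label{eq:height}
\sum_vd(v)h(v)\le2\sum_vw(v)x(v).
\end{equation}

Let $S_0=\{v\notin H: h(v)=0\}$, and let $S_i=\{v\notin H:4^{i-1}\le h(v)<4^i\}$ for $i\ge1$. Put $U_i=H\cup S_0\cup\dots\cup S_i$. Heights do not increase along arcs, so no arc leaves $U_i$. If $w(v)=1$ and $4^{j-1}\le h(v)<4^j$, let $\omega(v)=2^{-j}$. If $w(v)=0$, let $\omega(v)=0$. The vertices with $w(v)=1$ on a path have distinct positive heights. A path starting in $S_i$ therefore has $\omega$-weight at most $\sum_{j=1}^i3\cdot4^{j-1}2^{-j}\le2^{i+1}$.

In stage $i=0,1,2,\dots$, we select an outgoing arc for each vertex of $S_i$, reroute the flow accordingly, and delete the other arcs out of these vertices. Heights keep their initial values. Let $\Delta_i$ be the change of the loads in stage $i$. It vanishes outside $U_i$ and at all vertices of height at least $4^i$.

In stage $0$, we select arbitrary arcs. In stage $i\ge1$, we apply Lemma~\ref{lem:extend} with $S=S_i$ and $U=U_{i-1}$. The loads in $S_i$ still equal $y$, so we may take $\sigma=2\theta$ and $\Lambda=2^{i+1}$. The flow from $S_i$ to $U_{i-1}$ originates outside $U_{i-1}$. It is therefore at most $W_i$, the total supply of the vertices of height at least $4^{i-1}$. We obtain
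\begin{equation}\label{eq:stage}
\sum_v\omega(v)\bigl(\Delta_i(v)^+\bigr)^2\le60\cdot2^i\theta W_i .
\end{equation}

After the last stage we have an in-tree. Let $F$ be its loads, and consider a vertex $v$ with $w(v)=1$ and $\omega(v)=2^{-j}$. Only the stages $i\ge j$ change its load, so Cauchy--Schwarz gives
\[
F(v)^2\le2y(v)^2+2\Bigl(\sum_{i\ge j}\Delta_i(v)^+\Bigr)^2\le8x(v)^2+4\,\omega(v)\sum_{i\ge1}2^i\bigl(\Delta_i(v)^+\bigr)^2 .
\]
Summing over these vertices and using~\eqref{eq:stage}, we get
\[
\sum_vw(v)F(v)^2\le8\sum_vw(v)x(v)^2+240\,\theta\sum_{i\ge1}4^iW_i .
\]
By~\eqref{eq:height}, we have $\sum_{i\ge1}4^iW_i\le\frac{16}3\sum_vd(v)h(v)\le\frac{32}3\sum_vw(v)x(v)$. This proves the lemma.
\end{proof}

\section{Hardness}\label{sec:hard}

We show that none of the exponents above can be improved.

\begin{theorem}\label{thm:hard}
Fix $\eps>0$ and a rational number $\alpha\in[0,2]$. On planar graphs with polynomially bounded integer demands, it is NP-hard to approximate \DNR{} within a factor of
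\begin{enumerate}
\item[(a)] $n^{(1+\alpha)/3-\eps}$ if all resistances are integers in $[1,n^\alpha]$, and
\item[(b)] $n^{1/2-\eps}$ if all resistances lie in $\{0,1\}$.
\end{enumerate}
\end{theorem}

The case $\alpha=0$ gives $n^{1/3-\eps}$ for uniform resistances, and $\alpha=2$ gives $n^{1-\eps}$. We first establish the hardness of an auxiliary path problem and then amplify it.

\subsection{Hardness of Planar Wall-Avoiding Path}

\problembox{Planar Wall-Avoiding Path (PWP)}{
\textbf{Input:} & A plane graph $K$ whose edges are divided into \emph{roads} and \emph{walls}, and nonadjacent vertices $a,b$ on the outer face, such that every vertex lies on some $(a,b)$-path of roads.\\
\textbf{Question:} & Is there an $(a,b)$-path of roads that contains at most one endpoint of each wall?}

We call such a path \emph{valid}. \PWP{} is a planar version of the path problem with forbidden pairs~\cite{gabow}. Related induced-path problems are known to be hard in planar digraphs~\cite{fellows}. Since we need this exact form, we give a proof.

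\begin{lemma}\label{lem:pwp}
\PWP{} is NP-hard.
\end{lemma}

We reduce from \textsc{Planar Monotone Rectilinear 3-SAT}.

\begin{fact}[de Berg and Khosravi~\cite{berg}]
3-SAT is NP-hard even if every clause is entirely positive or entirely negative and the formula comes with a crossing-free drawing of the following kind. The variables are disjoint segments of the horizontal axis. Positive clauses are horizontal segments above the axis, and negative clauses are horizontal segments below it. Each clause is joined to each of its variables by a vertical segment, called a \emph{leg}.
\end{fact}

We may assume that the clauses lie at distinct heights. By doubling legs, we may also assume that each clause has exactly three legs.

\begin{construction}\label{con:pwp}
Take the axis and the horizontal line through each clause. Join consecutive lines alternately to the left and to the right of the drawing, so that they form one simple curve. Its ends $a$ and $b$ lie on the outer face. We place gadgets along this curve and connect $a$, the gadgets, and $b$ in series by roads.

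A \emph{switch} is a four-cycle of roads. Its entry and exit are opposite vertices on the curve, its \emph{upper} vertex lies above the curve, and its \emph{lower} vertex lies below. Place a switch at every variable and at every point where the curve crosses the interior of a leg.

At every clause, place three switches in series (see Figure~\ref{fig:clause}). The $i$-th switch has entry $p_{i-1}$ and exit $p_i$. Of its other two vertices, the \emph{port} $u_i$ faces the axis and $v_i$ faces away from it. On the side away from the axis, add the wall $\{v_1,v_2\}$, a path of roads $p_0,z,p_2$ through a new vertex $z$, and the wall $\{z,v_3\}$. Attach the three legs to the three ports in their left-to-right order.

The curve cuts each leg into pieces. Turn every piece into a wall between the two switch vertices that face it. \hfill$\diamond$
\end{construction}

\begin{figure}[t]
\centering
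\begin{tikzpicture}[xscale=1.25,n/.style={circle,draw,inner sep=0pt,minimum size=5.5mm,font=\small}]
\foreach \i in {0,1,2,3} \node[n] (p\i) at (2*\i,0) {$p_\i$};
\foreach \i in {1,2,3} {
  \node[n] (u\i) at (2*\i-1,-0.65) {$u_\i$};
  \node[n] (v\i) at (2*\i-1,0.65) {$v_\i$};
  \draw[dashed,thick] (u\i) -- ++(0,-0.9);
}
\node[n] (z) at (2,2) {$z$};
\draw (p0)--(u1)--(p1)--(u2)--(p2)--(u3)--(p3);
\draw (p0)--(v1)--(p1)--(v2)--(p2)--(v3)--(p3);
\draw (p0) to[bend left=20] (z);
\draw (z) to[bend left=15] (p2);
\draw[dashed,thick] (v1)--(v2);
\draw[dashed,thick] (z) to[bend left=25] (v3);
\end{tikzpicture}
\caption{The gadget of Construction~\ref{con:pwp} for a positive clause. Roads are solid and walls are dashed.}
\label{fig:clause}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:pwp}]
The construction yields an instance of \PWP{} of polynomial size. Every $(a,b)$-path of roads traverses all gadgets in order. In each switch outside the clause gadgets, it uses exactly one of the upper and the lower vertex. Interpret a variable as true if the path uses the lower vertex of its switch. Then the vertex at which a leg meets its variable is unused if and only if the corresponding literal is true.

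Consider a valid path and a clause. If the path uses $z$, it avoids $v_3$ and hence uses $u_3$. Otherwise, it avoids $v_1$ or $v_2$ and hence uses $u_1$ or $u_2$. So the path uses a port. Follow the leg from this port. At each switch on the way, the vertex facing the clause is joined by a wall to a used vertex. It is therefore unused, and the opposite vertex is used. At the end of the leg we find that the literal is true. Thus the formula is satisfied.

Conversely, given a satisfying assignment, traverse the variable switches accordingly and choose one leg with a true literal in each clause. Use only the port of this leg, by passing through $(u_1,v_2,v_3)$, $(v_1,u_2,v_3)$, or $(z,u_3)$. At the crossings on a chosen leg, use the vertex facing the variable. At all other crossings, use the vertex facing the clause. No wall has both endpoints on this path.
\end{proof}

\subsection{Hardness of Single-Source Distribution Network Reconfiguration}

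Walls do not exist in a power grid, so we first replace them by vertices that a path may cut off.

\begin{construction}[Gadget]\label{con:gadget}
Let $(K,a,b)$ be an instance of \PWP. Draw an additional edge $\{a,b\}$ in the outer face. Every vertex lies on a cycle through this edge, so the resulting plane graph $K^+$ is $2$-connected. Into each face of $K^+$, insert a new vertex, called a \emph{hub}, and join it to all vertices on the boundary of the face. The hubs $o^+$ and $o^-$ of the two faces incident to $\{a,b\}$ are the \emph{outlets}. Delete $\{a,b\}$ and all walls. Let $\Gamma$ be the resulting graph, and let $N$ be its number of vertices. \hfill$\diamond$
\end{construction}

The cycle $a,o^+,b,o^-$ bounds a face of $\Gamma$, which we take as the outer face.

\begin{lemma}\label{lem:gadget}
The instance $(K,a,b)$ has a valid path if and only if $\Gamma$ has an $(a,b)$-path $P$ that contains no hub and for which every hub is connected to an outlet in $\Gamma-V(P)$.
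\end{lemma}

\begin{proof}
($\Rightarrow$) Let $P$ be a shortest valid path. It has no chord in $K$: a wall as a chord would violate validity, and a road as a chord would give a shorter valid path. Hence every edge of $K$ that is not on $P$ has an endpoint outside $P$, and the hubs on its two sides are connected through this endpoint. The cycle formed by $P$ and $\{a,b\}$ has one outlet on each side. From any face of $K^+$, we can reach the face of the outlet on the same side by crossing only edges that are not on this cycle. So every hub is connected to an outlet in $\Gamma-V(P)$.

($\Leftarrow$) As $P$ contains no hub, it consists of roads. Suppose that it contains both endpoints of a wall. This wall and a subpath of $P$ form a cycle $C$ in $K^+$. The edge $\{a,b\}$ is not on $C$, so both outlets lie on the same side of $C$. The other side contains a face and thus a hub. By planarity, every path in $\Gamma$ from this hub to an outlet meets $V(C)\subseteq V(P)$, a contradiction.
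\end{proof}

We now connect many gadgets in series. Their supplies double from one phase to the next, while the resistances toward $t$ drop by a factor of four. These rates are chosen so that a path that picks up some supply in every gadget pays the same large loss wherever it leaves the chain.

\begin{construction}[Chain]\label{con:chain}
Let $q\ge1$ be an integer and $g=4^q$. Let $(\gamma,\beta)$ be either $(1,g)$ or $(0,1)$. Take $qg$ copies of $\Gamma$, and identify the vertex $b$ of each copy with the vertex $a$ of the next. Give all their edges resistance $\gamma$. Divide the copies into \emph{phases} $p=0,\dots,q-1$ of $g$ consecutive copies each.

The vertex $a$ of the first copy has supply $g$, every hub in phase $p$ has supply $2^p$, and all other vertices have supply zero. Add the sink $t$. Join each outlet in phase $p$ to $t$ by an edge of resistance $\beta g/4^p$, and join the vertex $b$ of the last copy to $t$ by an edge of resistance $\beta$. \hfill$\diamond$
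\end{construction}

This graph is planar: draw the chain horizontally, with the outlets pointing up and down, and place $t$ at infinity.

\begin{lemma}\label{lem:gap}
If $(K,a,b)$ has a valid path, then $\OPT\le4qN^3\beta g^2$. Otherwise, $\OPT\ge\beta g^3$.
\end{lemma}

\begin{proof}
In the first case, send the supply $g$ through all copies along the path $P$ of Lemma~\ref{lem:gadget} and then to $t$. As $\gamma g\le\beta$, this causes a loss of at most
\[
g^2(\gamma qgN+\beta)\le2qN\beta g^2 .
\]
In each copy, connect the hubs to the outlets by a forest that avoids $P$ and has one outlet per component, and join both outlets to $t$. A copy in phase $p$ has total hub supply at most $N2^p$. Its forest and its two edges to $t$ therefore cause a loss of at most
\[
N^24^p\,(\gamma N+\beta g/4^p)\le2N^3\beta g .
\]
Summing over the $qg$ copies proves the first bound.

In the second case, let $T$ be any spanning tree, and let $P^*$ be its path from the first vertex $a$ to $t$. The path $P^*$ traverses some initial copies from $a$ to $b$ and then leaves the chain. Consider one of the traversed copies. By Lemma~\ref{lem:gadget}, it has a hub that lies on $P^*$ or is separated by $P^*$, within the copy, from both outlets. The path in $T$ from this hub to $t$ can leave the copy only through $a$, $b$, or an outlet. So it meets $P^*$, and from there on it follows $P^*$. Thus every traversed copy adds the supply of at least one of its hubs to the last edge of $P^*$.

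Let $p$ be the phase in which $P^*$ leaves through an outlet, or let $p=q$ if it uses the edge from the last vertex $b$. In both cases, the last edge of $P^*$ has resistance $\beta g/4^p$. It carries at least $g+g\sum_{j<p}2^j=g2^p$ units of flow. Its loss alone is at least $\beta g^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For~(a), let $\eta=(1+\alpha)/3$ and $(\gamma,\beta)=(1,g)$. For~(b), let $\eta=1/2$ and $(\gamma,\beta)=(0,1)$. Put $M=\lceil g^{1/\eta}\rceil$. Let $R=\lfloor M^\alpha\rfloor$ for~(a) and $R=1$ for~(b). In both cases, $g\le M$ and $\beta g^2\le2RM$.

In Construction~\ref{con:chain}, replace each edge of resistance $r>R$ by a path of $\lceil r/R\rceil$ edges whose resistances are integers in $[1,R]$ and sum to $r$. The new vertices have no supply, so $\OPT$ is unchanged. Only edges at $t$ are affected, and their total resistance is at most $\beta+\frac83\beta g^2\le3\beta g^2$. We thus add at most $6M$ vertices and have at most $qgN+1+6M\le8qNM$ vertices in total. Attach leaves without supply by unit-resistance edges until the number of vertices is exactly
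\[
n=8qNM .
\]
The graph is still planar, and its resistances and demands are as required. Since $M\le2g^{1/\eta}$ and $\eta\le1$, we have $n^\eta\le16qNg$. The ratio between the two bounds of Lemma~\ref{lem:gap} is therefore
\begin{equation}\label{eq:gap}
\frac{g}{4qN^3}\ge\frac{n^\eta}{64q^2N^4}.
\end{equation}

Choose $q=\lceil(3/\eps)\log_2N\rceil$. The instance then has size polynomial in $N$, and $n^\eps\ge4^{\eps q}\ge N^6>64q^2N^4$ for sufficiently large $N$. Hence an $n^{\eta-\eps}$-approximation algorithm would decide \PWP, which is NP-hard by Lemma~\ref{lem:pwp}.
\end{proof}

A longer chain narrows the remaining gap under a stronger assumption. The Exponential Time Hypothesis (ETH)~\cite{eth} implies that 3-SAT with $m$ variables cannot be solved in time $2^{o(m)}$.

\begin{corollary}
Assuming the ETH, there is a constant $C$ such that no polynomial-time algorithm achieves ratio $n^{(1+\alpha)/3}/\log^Cn$ in case~(a) or ratio $\sqrt n/\log^Cn$ in case~(b) of Theorem~\ref{thm:hard}.
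\end{corollary}

\begin{proof}
By Lemma~\ref{lem:pwp}, a 3-SAT formula with $m$ variables yields a gadget with $N\le m^{\bigO(1)}$ vertices. Choose $q=\lceil\sqrt m\,\rceil$. Then $n=2^{\bigO(\sqrt m)}$ and $\log_2n\ge2q$, so $64q^2N^4<\log^Cn$ for a suitable constant $C$. By~\eqref{eq:gap}, an algorithm with the stated ratio would decide the formula in time $2^{\bigO(\sqrt m)}$.
\end{proof}

\section{Outlook}

The approximability of \DNR{} is now known up to a factor of $n^\eps$ for uniform, polynomially bounded, binary, and arbitrary resistances, and planarity does not change any of the exponents. Our results leave the exact polylogarithmic factors open. They also do not determine the exponent when both the demands and the resistances are uniform, since the reduction uses unequal demands and many vertices without demand. Finally, Algorithm~\ref{alg:main} relies on loads that grow toward a single root. It would be interesting to know whether a sublinear ratio is possible for uniform resistances and many sources, where currents can cancel.

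\end{document}
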